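\documentclass[11pt]{article}
\usepackage[hscale=0.7,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\barphi}{\overline{\Phi}}
\newcommand{\baru}{\overline{u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\par\noindent\textbf{Proof: }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\textbf{A Short Proof of the Smooth Approximation\\ of the Brownian Conga Line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banerjee proved that a chain of particles trailing a planar Gaussian random walk is close, in position and in velocity, to a smooth random curve. We give a short proof of this theorem, which rests on Plancherel's identity in the time variable and uses no limit theorem for sums. The same argument covers derivatives of every order and gives the sharp rate.
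\end{abstract}
\tableofcontents

\section{Introduction}
Picture a line of dancers in the plane. The leader wanders at random, and on each beat every other dancer covers a fixed fraction of the distance to the one just ahead. Near the leader the line is as jagged as a random walk. Further back, repeated averaging has ironed it into what appears to be a smooth curve.

Here is the precise model. Fix $\alpha\in(0,1)$ and a standard planar Brownian motion $W$, extended by $W(t)=0$ for $t\le 0$. The leader, or \textit{tip}, is the Gaussian random walk $X_1(n)=W(n)$. For $k\ge1$, put $X_{k+1}(n)=0$ when $n\le0$, and
\begin{equation}\label{eq:rec}
X_{k+1}(n)=(1-\alpha)X_{k+1}(n-1)+\alpha X_k(n-1),\qquad n\ge1 .
\end{equation}
The points $X_1(n),\dots,X_n(n)$ form the \textit{discrete Conga line} at time $n$.

Its apparent smoothness was noticed in simulations by Burdzy and Pal, which are reported in \cite{ban}. Banerjee \cite{ban} explained it by means of the \textit{continuous Conga line}
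\begin{equation}\label{eq:u}
u(x,t)=\int_0^tW(t-z)\,m_x(z)\,dz,\qquad
m_x(z)=\frac{x+\alpha z}{2\sigma z^{3/2}}\,\phi\left(\frac{x-\alpha z}{\sigma\sqrt z}\right),
\end{equation}
where $x>0$, $\sigma^2=\alpha(1-\alpha)$ and $\phi$ is the standard normal density. His main theorem \cite[Theorem 1]{ban} says that for any $\mu,\epsilon,\eta>0$, almost surely, for all large $n$ and all integers $k\in[n^\epsilon,n]$,
\begin{equation}\label{eq:ban}
\begin{aligned}
|X_{k+1}(n)-u(k,n)|&\le\mu k^{-\frac14+\eta},\\
|X_{k+2}(n)-X_{k+1}(n)-\partial_xu(k,n)|&\le\mu k^{-\frac34+\eta}.
\end{aligned}
\end{equation}
He also proved versions for a second smooth curve and for the linear interpolation of the particles \cite[Theorems 2 and 4]{ban}. Our aim is to obtain all three results from one short computation. The geometric properties of $u$ studied in the rest of \cite{ban} are not treated here.

The only earlier proof of (\ref{eq:ban}) that we know is the original one. It places a discretized process between $X$ and $u$, and cuts each of the four resulting mean square errors into three ranges. These are estimated pointwise, using Bernstein's inequality, the Berry--Esseen theorem and a moderate deviations form of the de Moivre--Laplace theorem. The second curve needs one more intermediate process. The interpolated version needs the real analyticity of $u$ and Hermite polynomial estimates for all its derivatives.

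Pointwise estimates are more than the problem asks for. The variance of the error is a squared $L^2$ norm in the time variable, so it can be read from a Fourier transform \textit{that never has to be inverted}. After transforming in time, each Conga line is an exact exponential in the distance from the tip, and the two exponents agree to second order at frequency zero. This is the whole mechanism.

The article is arranged as follows.

In Section \ref{sec:filters}, we write both Conga lines as convolutions of $W$ and compute the transforms of their kernels. The geometric kernel of the discrete line is from \cite{ban}. The kernel $m_x$ is a Birnbaum--Saunders density \cite{bs}. Its transform is known, and our derivation follows its decomposition into an inverse Gaussian law and the reciprocal of one (see \cite{des} and \cite[Section 2.4]{bk}). The form of Plancherel's identity that we use is the standard one for the Cram\'er distance \cite{sr}.

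In Section \ref{sec:close}, we compare the transforms and deduce (\ref{eq:ban}). Comparing powers of two transforms is a classical device, both for characteristic functions \cite{fel} and for difference schemes \cite{btw}; see \cite{cf} for recent pointwise results. Transforming in time is likewise customary for chains of vehicles in control theory \cite{sph}. The last step, through Gaussian moments and the Borel--Cantelli lemma, follows \cite{ban}.

Finally, in Section \ref{sec:further}, we read off the two other versions of the theorem and show that our rate is sharp.

\medskip
\noindent\textbf{Notation: }
\begin{enumerate}
\item[(i)] For a finite signed measure $\nu$ on $\R$, we write
$$W*\nu(t)=\int W(t-z)\,\nu(dz),\qquad \widehat\nu(\theta)=\int e^{-i\theta z}\,\nu(dz).$$
Densities are identified with measures, and $m_x(z)=0$ for $z\le0$.
\item[(ii)] $\Delta X_k(n)=X_{k+1}(n)-X_k(n)$, and $\Delta^j$ is the $j$-th iterate of $\Delta$. The integer $j\ge0$ is fixed throughout. Only $j=0,1$ are needed for (\ref{eq:ban}).
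\item[(iii)] $\barphi(y)=\int_y^\infty\phi$ and $\rho^2=\sigma^2/\alpha^3=(1-\alpha)/\alpha^2$.
\item[(iv)] $C$ and $c$ are positive constants that depend only on $\alpha$ and $j$ and may change from line to line.
\end{enumerate}

\section{The Conga lines as filters of Brownian motion}\label{sec:filters}
We begin with the inequality that turns variances into integrals over frequencies.

\begin{lem}\label{lem:plan}
Let $\nu$ be a finite signed measure with $\int|z|\,|\nu|(dz)<\infty$ and $\widehat\nu(0)=0$. For every $t$, the vector $W*\nu(t)$ is centred Gaussian, and
$$\E|W*\nu(t)|^2\le\frac1\pi\int_\R|\widehat\nu(\theta)|^2\,\frac{d\theta}{\theta^2}.$$
\end{lem}
\begin{pf}
Let $F(z)=\nu((-\infty,z])$. By the hypotheses, $F$ is bounded and integrable, and $i\theta\widehat F(\theta)=\widehat\nu(\theta)$. Integrating $W(t-z)=\int_0^\infty\mathbf 1\{z\le t-s\}\,dW(s)$ against $\nu$ gives
\begin{equation}\label{eq:wiener}
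W*\nu(t)=\int_0^\infty F(t-s)\,dW(s).
\end{equation}
Each of the two coordinates of this Wiener integral has variance at most $\int_\R F^2=\frac1{2\pi}\int_\R|\widehat F|^2$.
\end{pf}

\subsection{The discrete kernel}
Unrolling (\ref{eq:rec}) gives $X_{k+1}(n)=\sum_{l\ge1}\alpha(1-\alpha)^{l-1}X_k(n-l)$. Hence $X_{k+1}(n)=W*\gamma^{*k}(n)$, where $\gamma$ is the geometric law with parameter $\alpha$ on $\{1,2,\dots\}$. Its transform is
$$\psi(\theta)=\widehat\gamma(\theta)=\frac{\alpha}{e^{i\theta}-(1-\alpha)}.$$
Taking differences in $k$, we find that
\begin{equation}\label{eq:disc}
\Delta^jX_{k+1}(n)=W*\nu(n)\quad\text{with}\quad\widehat\nu=(\psi-1)^j\psi^k .
\end{equation}

\subsection{The continuous kernel}
Using the principal square root, define
$$r(\theta)=\sqrt{\alpha^2+2i\sigma^2\theta},\qquad
\lambda(\theta)=\frac{r(\theta)-\alpha}{\sigma^2},\qquad
a(\theta)=\frac12\left(1+\frac{\alpha}{r(\theta)}\right).$$

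\begin{lem}\label{lem:kernel}
For every $x>0$, $\ \widehat m_x=a\,e^{-x\lambda}$.
\end{lem}
\begin{pf}
For $\beta>0$, put $p_\beta(z)=\frac1{\sigma\sqrt z}\phi\big(\frac{x-\beta z}{\sigma\sqrt z}\big)$, so that $m_x=\frac12(\frac xz+\alpha)p_\alpha$. The function $\frac12(\frac xz+\beta)p_\beta$ is the $z$-derivative of $\barphi\big(\frac{x-\beta z}{\sigma\sqrt z}\big)$, so it has integral one. The substitution $z\mapsto x^2/(\beta^2z)$ exchanges the integrals of its two terms. Therefore
$$\int_0^\infty\frac xz\,p_\beta(z)\,dz=\beta\int_0^\infty p_\beta(z)\,dz=1 .$$
Given $s>0$, take $\beta=\sqrt{\alpha^2+2\sigma^2s}$. Completing the square gives $e^{-sz}p_\alpha(z)=e^{-x(\beta-\alpha)/\sigma^2}p_\beta(z)$, and so
$$\int_0^\infty e^{-sz}m_x(z)\,dz=\frac12\left(1+\frac\alpha\beta\right)e^{-x(\beta-\alpha)/\sigma^2}.$$
Both sides are analytic for $\Re s>0$ and continuous for $\Re s\ge0$, so they also agree at $s=i\theta$.
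\end{pf}

By (\ref{eq:u}), every $x$-derivative of $m_x(z)$ is $O(e^{-c|z|})$, locally uniformly in $x>0$, while $W(t)=O(1+|t|)$ almost surely. We may thus differentiate under the integral signs, and obtain
\begin{equation}\label{eq:cont}
\partial_x^ju(x,t)=W*\nu(t)\quad\text{with}\quad\widehat\nu=a(-\lambda)^je^{-x\lambda}.
\end{equation}
The measures in (\ref{eq:disc}) and (\ref{eq:cont}) have exponential tails, so they meet the moment condition of Lemma \ref{lem:plan}.

\section{How close are the two Conga lines?}\label{sec:close}
We first compare a single step $\psi$ of the discrete line with a single step $e^{-\lambda}$ of the continuous one.

\begin{lem}\label{lem:step}
For $|\theta|\le\pi$,
\begin{equation}\label{eq:low}
|a-1|+|\lambda|\le C|\theta|,\qquad|\psi-e^{-\lambda}|\le C|\theta|^3,\qquad
\max\{|\psi|,|e^{-\lambda}|\}\le e^{-c\theta^2}.
\end{equation}
For $|\theta|\ge\pi$,
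\begin{equation}\label{eq:high}
|a|\le1,\qquad\Re\lambda\ge c\,(1+|\lambda|).
\end{equation}
\end{lem}
\begin{pf}
The functions $a,\lambda,\psi$ are smooth, $a(0)=1$, and $\lambda$ and $-\log\psi$ share the Taylor expansion
\begin{equation}\label{eq:taylor}
\frac{i\theta}{\alpha}+\frac{\rho^2\theta^2}{2}+O(|\theta|^3).
\end{equation}
This gives the first two bounds in (\ref{eq:low}).

Since $(\Re r)^2-(\Im r)^2=\alpha^2$, we have $\Re r>\alpha$ for $\theta\ne0$, and hence $\Re\lambda>0$ and $|a|\le1$. Also $|\psi|<1$ for $0<|\theta|\le\pi$. So $\theta^{-2}\Re\lambda$ and $-\theta^{-2}\log|\psi|$, with the value $\rho^2/2$ at zero, are continuous and positive on $[-\pi,\pi]$. This gives the third bound. Lastly, $\Re\lambda/(1+|\lambda|)$ is continuous and positive for $|\theta|\ge\pi$, and tends to $\cos(\pi/4)$ as $|\theta|\to\infty$.
\end{pf}

The next lemma is the one estimate on which everything rests. Its second inequality serves only to move between integer and real values of $x$.

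\begin{lem}\label{lem:ltwo}
For all integers $k,n\ge1$ and all real $x\ge k$,
$$\E|\Delta^jX_{k+1}(n)-\partial_x^ju(k,n)|^2\le Ck^{-j-\frac12},\qquad
\E|\partial_x^{j+1}u(x,n)|^2\le Ck^{-j-\frac12}.$$
\end{lem}
\begin{pf}
By (\ref{eq:disc}) and (\ref{eq:cont}), the two vectors have the form $W*\nu(n)$, where $\widehat\nu$ is respectively
$$D=(\psi-1)^j\psi^k-a(-\lambda)^je^{-k\lambda}\qquad\text{and}\qquad R=a(-\lambda)^{j+1}e^{-x\lambda}.$$
Both vanish at $\theta=0$. By Lemma \ref{lem:plan}, it suffices to bound $\int_\R(|D|^2+|R|^2)\,\theta^{-2}d\theta$.

\smallskip
\textit{Low frequencies, $|\theta|\le\pi$.} Write
$$D=(\psi-1)^j\big(\psi^k-e^{-k\lambda}\big)+\big[(\psi-1)^j-a(-\lambda)^j\big]e^{-k\lambda}.$$
By (\ref{eq:low}), $\psi-1=-\lambda+O(\theta^2)=O(|\theta|)$ and $a=1+O(|\theta|)$, so the square bracket is $O(|\theta|^{j+1})$. Again by (\ref{eq:low}),
$$|\psi^k-e^{-k\lambda}|\le k\,|\psi-e^{-\lambda}|\,e^{-c(k-1)\theta^2}\le Ck|\theta|^3e^{-ck\theta^2}.$$
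Thus $|D|+|R|\le C|\theta|^{j+1}(1+k\theta^2)e^{-ck\theta^2}$. Rescaling $\theta$ by $\sqrt k$, we see that this range contributes at most
\begin{equation}\label{eq:gauss}
C\int_\R\theta^{2j}(1+k\theta^2)^2e^{-2ck\theta^2}\,d\theta\le Ck^{-j-\frac12}.
\end{equation}

\textit{High frequencies, $|\theta|>\pi$.} No cancellation is needed here. By (\ref{eq:high}), both $R$ and $a(-\lambda)^je^{-k\lambda}$ have modulus at most $Ce^{-ck}$, so they contribute at most $Ce^{-ck}$. The remaining term $G=(\psi-1)^j\psi^k$ is $2\pi$-periodic, and so
$$\int_{|\theta|>\pi}|G|^2\,\frac{d\theta}{\theta^2}
=\int_{-\pi}^{\pi}|G|^2\sum_{l\ne0}\frac{1}{(\theta+2\pi l)^2}\,d\theta
\le C\int_{-\pi}^\pi\theta^{2j}e^{-2ck\theta^2}\,d\theta .$$
This too is bounded by (\ref{eq:gauss}).
\end{pf}

It remains to pass from variances to an almost sure bound. Let
$$M_j(k,n)=\sup_{k\le x\le k+2}|\Delta^jX_{k+1}(n)-\partial_x^ju(x,n)| .$$

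\begin{thm}\label{thm:main}
For each $j\ge0$ there is a constant $K=K(\alpha,j)$ such that, almost surely, for all large $n$,
$$M_j(k,n)\le K\sqrt{\log n}\;k^{-\frac14-\frac j2}\qquad\text{for all }1\le k\le n .$$
\end{thm}
\begin{pf}
We have
$$M_j(k,n)\le|\Delta^jX_{k+1}(n)-\partial_x^ju(k,n)|+\int_k^{k+2}|\partial_x^{j+1}u(x,n)|\,dx .$$
A centred Gaussian vector $Y$ satisfies $\|Y\|_{L^p}\le\sqrt p\,\|Y\|_{L^2}$ for $p\ge2$. So Lemma \ref{lem:ltwo} and Minkowski's inequality give $\|M_j(k,n)\|_{L^p}\le C_0\sqrt p\,k^{-1/4-j/2}$, with $C_0=C_0(\alpha,j)$. For $n\ge2$, take $p=3\log n$. By Markov's inequality,
$$P\left(M_j(k,n)>eC_0\sqrt{3\log n}\;k^{-\frac14-\frac j2}\right)\le e^{-p}=n^{-3}.$$
Sum over $k\le n$ and apply the Borel--Cantelli lemma.
\end{pf}

\begin{cor}[Banerjee's theorem]\label{cor:ban}
For any $\mu,\epsilon,\eta>0$, almost surely, both inequalities in (\ref{eq:ban}) hold for all large $n$ and all integers $k\in[n^\epsilon,n]$.
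\end{cor}
\begin{pf}
Take $j=0,1$ and $x=k$ in Theorem \ref{thm:main}. For large $n$ and $k\ge n^\epsilon$, we have $K\sqrt{\log n}\le\mu n^{\epsilon\eta}\le\mu k^\eta$.
\end{pf}

\section{Further consequences}\label{sec:further}
\subsection{The interpolated Conga line}
Let $X(\cdot,n)$ be the piecewise linear curve with $X(k,n)=X_k(n)$ for integers $k\ge1$, and let $\partial_xX$ be its right derivative. The following is \cite[Theorem 4]{ban}, with the range $\delta n\le x\le\alpha n$ used there enlarged to $n^\epsilon\le x\le n$.

\begin{cor}\label{cor:interp}
For any $\mu,\eta>0$ and $\epsilon\in(0,1)$, almost surely, for all large $n$ and all real $x\in[n^\epsilon,n]$,
$$|X(x,n)-u(x,n)|\le\mu x^{-\frac14+\eta},\qquad
|\partial_xX(x,n)-\partial_xu(x,n)|\le\mu x^{-\frac34+\eta}.$$
\end{cor}
\begin{pf}
For $2\le x\le n$, put $k=\lfloor x\rfloor-1\ge x/3$. Then $X(x,n)$ is a convex combination of $X_{k+1}(n)$ and $X_{k+2}(n)$, and $\partial_xX(x,n)=\Delta X_{k+1}(n)$. The two errors are therefore at most $\max\{M_0(k,n),M_0(k+1,n)\}$ and $M_1(k,n)$ respectively. Conclude as in Corollary \ref{cor:ban}.
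\end{pf}

\subsection{The second smooth curve}
The other approximation in \cite{ban} is $\baru(x,t)=W*\overline m_x(t)$, where $\overline m_x$ is the normal density with mean $x/\alpha$ and variance $\rho^2x$.

\begin{thm}
Theorem \ref{thm:main} and both of its corollaries remain true for $\baru$.
\end{thm}
\begin{pf}
Formula (\ref{eq:cont}) holds for $\baru$ with $a=1$ and $\lambda=i\theta/\alpha+\rho^2\theta^2/2$, and the measures again have exponential tails. This pair satisfies (\ref{eq:high}) by inspection, and satisfies (\ref{eq:low}) in view of (\ref{eq:taylor}). No other property of $u$ was used after Lemma \ref{lem:step}.
\end{pf}

\subsection{Can the rate be improved?}
Neither the power of $k$ nor the factor $\sqrt{\log n}$ in Theorem \ref{thm:main} can be lowered. The proofs above do not depend on this fact.

\begin{thm}
For each sufficiently large $k$, almost surely, there are infinitely many $n$ with
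$$|\Delta^jX_{k+1}(n)-\partial_x^ju(k,n)|\ge c\sqrt{\log n}\;k^{-\frac14-\frac j2}.$$
\end{thm}
\begin{pf}
Write the error as $Y_n=W*\nu(n)$ with $\widehat\nu=D$, as in Lemma \ref{lem:ltwo}. The function $F(z)=\nu((-\infty,z])$ vanishes for $z<0$. When $|\theta-2\pi|\le k^{-1/2}$, periodicity and (\ref{eq:taylor}) give $|G|\ge c|\theta-2\pi|^j$, while $|D-G|\le Ce^{-ck}$. By Plancherel's identity, $\int F^2\ge ck^{-j-1/2}$ for large $k$. Choose an integer $L$ such that $v=\int_0^LF^2\ge\frac12\int F^2$.

By (\ref{eq:wiener}), given $W$ up to time $n-L\ge0$, the first coordinate of $Y_n$ is normal with variance $v$. So the event $\{|Y_n|\ge\sqrt{v\log n}\}$, which is determined by $W$ up to time $n$, has conditional probability at least $\barphi(\sqrt{\log n})$. These numbers have infinite sum over $n=L,2L,\dots$. By L\'evy's extension of the Borel--Cantelli lemma \cite[Section 12.15]{wil}, adapted events whose conditional probabilities given the past have infinite sum occur infinitely often, almost surely.
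\end{pf}

\noindent\textbf{Conclusion}\\
The approximation of the Conga line comes down to the expansion (\ref{eq:taylor}): per unit of distance from the tip, the discrete and the continuous lines delay the motion of the leader by amounts with the same mean and the same variance. Plancherel's identity converts this directly into the error $k^{-1/4}$, and each derivative brings a further factor $k^{-1/2}$.

\end{document}
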